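# An asymmetric Tan 2Θ theorem for indefinite quadratic forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B=\begin{pmatrix}A_+&W\\W^*&-A_-\end{pmatrix}$, with $A_\pm$ uniformly positive, be defined by a quadratic form. The Tan 2Θ theorem of Grubišić, Kostrykin, Makarov and Veselić bounds the rotation $\theta$ of the positive spectral subspace in terms of $\|A_+^{-1/2}WA_-^{-1/2}\|$. We prove bounds in terms of $\|A_+^{-s}WA_-^{s-1}\|$ for every $s\in[0,1]$. Optimizing over $s$ gives an estimate that is never worse than theirs and is strictly better for generic matrices of every size at least three. The bounds also cover perturbations that are not form bounded. For $0<s<1$ we find the best constant in the bound for $\sin\theta$. For $s\in\{0,1\}$, the worst rotation caused by a perturbation of relative size $v\to0$ is $\frac v\pi(\log\log\frac1v+O(1))$.

## 1. Known and new results

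### Setting

Let $\mathfrak H=\mathfrak H_+\oplus\mathfrak H_-$ be a sum of nonzero complex Hilbert spaces. Inner products are linear in the second argument. Write $u=u_++u_-$, let $P$ be the orthogonal projection onto $\mathfrak H_+$, and put $J=2P-I$.

Let $A_\pm$ be self-adjoint in $\mathfrak H_\pm$ with $m_\pm=\inf\operatorname{spec}A_\pm>0$, and let $a_\pm$ be their forms on $\mathcal D_\pm=\operatorname{Dom}A_\pm^{1/2}$. Domains carry their graph norms. Given a sesquilinear form $w$, set
$$
\mathfrak b[u,u']=a_+[u_+,u'_+]-a_-[u_-,u'_-]+w[u_+,u'_-]+\overline{w[u'_+,u_-]}.
$$
For a bounded operator $W$ we take $w[x,y]=\langle x,Wy\rangle$. The hypothesis of [GKMV] is:

**(R)** $w$ is bounded on $\mathcal D_+\times\mathcal D_-$.

We also allow a weaker hypothesis:

**(R+)** $w$ is bounded on $\operatorname{Dom}A_+\times\mathcal D_-$, and the space $\mathcal D_0$ of those $y\in\mathcal D_-$ for which $w[\cdot,y]$ extends continuously to $\mathcal D_+$ is dense in $\mathfrak H_-$.

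Under (R+) the form $\mathfrak b$ is defined on $\mathcal D_+\oplus\mathcal D_0$. Hypothesis **(R−)** is the same with the two spaces interchanged. Condition (R) implies both.

In each case $\mathfrak b$ determines a self-adjoint operator $B$ with no spectrum in $(-m_-,m_+)$; see Section 2. Put
$$
Q=\mathsf E_B((0,\infty)),\qquad \theta=\arcsin\|P-Q\|.
$$
For $0\le s\le1$ and $\mu\in(-m_-,m_+)$ define
$$
v_s(\mu)=\sup_{\substack{0\ne x\in\operatorname{Dom}A_+\\0\ne y\in\operatorname{Dom}A_-}}
\frac{|w[x,y]|}{\|(A_+-\mu)^sx\|\,\|(A_-+\mu)^{1-s}y\|},
\qquad v_s=\inf_\mu v_s(\mu).
$$

### Previous results

Davis and Kahan [DK] proved $\tan2\theta\le2\|W\|/(m_++m_-)$ for bounded $W$. The stronger estimate
$$
\tan2\theta\le v_{1/2}\tag{1}
$$
was proved by Motovilov and Selin [MS] for operator perturbations. Under (R) it is the main theorem of [GKMV, Theorem 3.1], whose quantity $v$ equals $v_{1/2}$. It is optimal among bounds that depend only on $v_{1/2}$. When $v_{1/2}=\infty$, the result of [MS] gives only $\theta\le\pi/4$.

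Later work proves $\theta\le\pi/4$ for forms without a spectral gap [G1] and applies (1) to the Stokes operator [G2]. For bounded perturbations, other spectral dispositions and symmetric norms are treated in [AM, BM]. To my knowledge, (1) has remained the best general bound on $\theta$ in the present setting.

The *linearized* problem is the Sylvester equation $A_+Y+YA_-=W$. Its analysis with asymmetric weights, through an integral formula on a strip, goes back to Kosaki's weak Young inequality [Ko]; see also [HK]. The constant $c_s$ below comes from that linear theory. For $s\ne1/2$, however, the quadratic term of the Riccati equation carries the weights in the wrong order, so the linear estimate does not directly bound $\theta$.

### New results

For $0<s<1$ put
$$
c_s=\int_{\mathbb R}\frac{dp}{\sqrt{\sinh^2\pi p+\sin^2\pi s}}=\frac1{\operatorname{AGM}(1,\sin\pi s)},
\qquad C_s=\bigl(1+(2s-1)^2\bigr)c_s .
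$$
Here AGM is the arithmetic–geometric mean; the equality is Gauss's formula in the variable $\sinh\pi p$. We have $c_{1/2}=C_{1/2}=1$. The letter $C$ without a subscript denotes absolute constants.

**Theorem 1.** Let $0\le s\le1$ and $v_s<\infty$. Assume (R) or, more generally, (R+) if $s\ge\frac12$ and (R−) if $s<\frac12$. Then $\theta<\pi/4$, and the following hold.

(a) If $0<s<1$, then $\tan2\theta\le C_s v_s$.

(b) If $0<s<1$, then $2\sin\theta\le c_s v_s$.

(c) If $s\in\{0,1\}$, $v>0$ and $v_s\le v$, then $\tan2\theta\le Cv\log\log(e^e+1/v)$. If also $v<1/10$, then
$$
\theta\le\frac v\pi\Bigl(\log\log\frac1v+C\Bigr).
$$

In particular, under exactly the hypotheses of [GKMV],
$$
\boxed{\ \|P-Q\|\le\sin\Bigl(\frac12\arctan\ \inf_{0<s<1}\frac{1+(2s-1)^2}{\operatorname{AGM}(1,\sin\pi s)}\,v_s\Bigr).\ }\tag{2}
$$
The choice $s=1/2$ recovers (1).

**Theorem 2 (sharpness).**

(a) For every $0<s<1$, the constant $c_s$ in Theorem 1(b) is best possible, already for bounded operators.

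(b) For $s\in\{0,1\}$ and every $0<v<1/10$, there are matrices with $v_s\le v$ and $\theta\ge\frac v\pi(\log\log\frac1v-C)$.

Since $2\sin\theta\le\tan2\theta$, the best constant in Theorem 1(a) lies between $c_s$ and $C_s<2c_s$. I do not determine whether the factor $1+(2s-1)^2$ can be removed.

**Theorem 3 (strict improvement).**

(a) If $3\le\dim\mathfrak H<\infty$, then (2) is strictly stronger than (1) on an open dense set of triples $(A_+,A_-,W)$.

(b) There is a family of $4\times4$ matrices along which the bound on $\theta$ from (1) tends to $\pi/4$, while the bound from (2) tends to $0$.

Theorem 1 also covers new operators. For example, take $\mathfrak H_\pm=L^2(\mathbb R^d)$, $A_+=(1-\Delta)^2$, and any bounded uniformly positive $A_-$. Let $w[x,y]=\langle Dx,y\rangle$, where $D$ is a differential operator of order exactly three with smooth bounded coefficients. Then (R) fails and $v_{1/2}=\infty$, but (R+) holds and $v_{3/4}<\infty$. Operators $D$ of order four are covered by $s=1$.

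## 2. The operator $B$

Assume (R+). There is a bounded operator $L:\mathcal D_-\to\mathfrak H_+$ with $w[x,y]=\langle A_+x,Ly\rangle$. Then $\mathcal D_0=\{y\in\mathcal D_-:Ly\in\mathcal D_+\}$, and $w[x,y]=a_+[x,Ly]$ on $\mathcal D_+\times\mathcal D_0$. The following is the standard Schur complement construction.

**Lemma 4.** There is a unique self-adjoint operator $B$ with $\operatorname{Dom}B\subset\mathcal V:=\mathcal D_+\oplus\mathcal D_0$ and $\mathfrak b[u,u']=\langle u,Bu'\rangle$ for $u\in\mathcal V$, $u'\in\operatorname{Dom}B$. It has no spectrum in $(-m_-,m_+)$.

*Proof.* The space $\mathcal D_0$ is complete for $\mathfrak s[y]=a_-[y]+a_+[Ly]$, and
$$
\mathfrak b[u]=a_+[u_++Lu_-]-\mathfrak s[u_-].
$$
With squared norm $a_+[u_++Lu_-]+\mathfrak s[u_-]$, the space $\mathcal V$ is a Hilbert space, densely and continuously embedded in $\mathfrak H$. On $\mathcal V$ the form $\mathfrak b$ is represented by a self-adjoint involution.

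Hence for each $f\in\mathfrak H$ there is a unique $Sf\in\mathcal V$ with $\mathfrak b[\cdot,Sf]=\langle\cdot,f\rangle$. The operator $S$ is bounded, symmetric and injective on $\mathfrak H$, so $B=S^{-1}$ is self-adjoint. Any other self-adjoint operator with the stated properties is contained in $B$, hence equals $B$.

Replacing $A_\pm$ by $A_\pm\mp\mu$ leaves $\mathcal V$ unchanged. By uniqueness it replaces $B$ by $B-\mu$, which is therefore boundedly invertible for $\mu\in(-m_-,m_+)$. ∎

Under (R) we have $\mathcal D_0=\mathcal D_-$, and $B$ is the operator of [GKMV].

**Reductions.** Interchanging $\mathfrak H_\pm$ and replacing $\mathfrak b$ by $-\mathfrak b$ exchanges (R+) with (R−) and $s$ with $1-s$. It preserves $\theta$, as does the shift by $\mu$. Thus it suffices to prove Theorem 1 under (R+), with $s\ge1/2$ and with $v_s$ replaced by any number $v\ge v_s(0)$. The infimum over $\mu$ then follows by continuity of the bounds. We write
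$$
\beta=1-s,\qquad \sigma=s-\tfrac12,\qquad t=2\sigma=1-2\beta .
$$

By density and duality, $v_s(0)\le v$ gives
$$
\|A_+^\beta Ly\|\le v\|A_-^\beta y\|\qquad(y\in\mathcal D_-).\tag{3}
$$
For $u\in\operatorname{Dom}B$, testing the form against $Ju$ and against vectors in $\operatorname{Dom}A_+$ gives
$$
a_+[u_+]+a_-[u_-]=\operatorname{Re}\langle Ju,Bu\rangle,\qquad
Lu_-=A_+^{-1}(Bu)_+-u_+ .\tag{4}
$$
The first identity expresses the accretivity of $JB$, which also underlies [MS, GKMV].

## 3. Holomorphic functions attached to a spectral vector

Let $\varepsilon=\pm1$. Call a unit vector $u$ *admissible of sign $\varepsilon$* if $u\in\operatorname{Ran}\mathsf E_{\varepsilon B}((0,R])$ for some finite $R$. These vectors are dense in the unit sphere of $\operatorname{Ran}Q$ if $\varepsilon=1$, and in that of $\operatorname{Ran}(I-Q)$ if $\varepsilon=-1$.

Fix such a vector and put $u(z)=|B|^{-z}u$. In the graph norm of $B$, this function is entire and bounded on vertical strips. It satisfies $Bu(z)=\varepsilon u(z-1)$. By (4), the functions $A_\pm^{1/2}u(z)_\pm$ are also entire and bounded on vertical strips. Hence
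$$
F(z)=A_+^zu(z)_+,\qquad G(z)=A_-^zu(z)_-,\qquad H(z)=\varepsilon F(z-1)-F(z)
$$
are continuous for $\operatorname{Re}z\le\frac12$, holomorphic for $\operatorname{Re}z<\frac12$, and bounded on vertical strips in this half-plane.

By (4), $H(z)=A_+^zLu(z)_-$. So (3) yields
$$
\|H(\beta+ip)\|\le v\|G(\beta+ip)\|\qquad(p\in\mathbb R).\tag{5}
$$

The function $\phi(\zeta)=\langle u(i\bar\zeta),Pu(i\zeta)\rangle$ is entire and bounded on horizontal strips, and $\phi(\bar\zeta)=\overline{\phi(\zeta)}$. For real $p$,
$$
\phi(p)=\|F(ip)\|^2=1-\|G(ip)\|^2,\qquad
\phi(p+\tfrac i2)=\langle F(\tfrac12+ip),F(-\tfrac12+ip)\rangle .\tag{6}
$$
Set $f(p)=\|F(\frac12+ip)\|^2$ and $g(p)=\|G(\frac12+ip)\|^2$. Apply (4) to $u(\frac12+ip)$ and use $\langle u(\frac12+ip),u(-\frac12+ip)\rangle=1$. This gives
$$
f(p)+g(p)=\varepsilon\bigl(2\operatorname{Re}\phi(p+\tfrac i2)-1\bigr).\tag{7}
$$

Unmarked integrals are over $\mathbb R$. Let $\omega(p)=1/\cosh\pi p$, a probability density, and put $\alpha_+=\int f\omega$ and $\alpha_-=\int g\omega$. The Poisson formula for the strip $|\operatorname{Im}\zeta|\le\frac12$ gives $\phi(0)=\int\omega(p)\operatorname{Re}\phi(p+\frac i2)\,dp$. Therefore
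$$
\alpha_++\alpha_-=\varepsilon\bigl(\|u_+\|^2-\|u_-\|^2\bigr).\tag{8}
$$

The left side is nonnegative, so $\|(I-P)Q\|$ and $\|P(I-Q)\|$ are at most $1/\sqrt2$. The norm $\|P-Q\|$ is the larger of these two numbers, and they coincide when both are less than one [Ka, Theorem I.6.34]. Thus $\theta\le\pi/4$ and
$$
\sin\theta=\sup_{\varepsilon=1}\|u_-\|=\sup_{\varepsilon=-1}\|u_+\|,\tag{9}
$$
where the suprema run over admissible vectors of the indicated sign.

Finally, write $\int_{(x)}$ for integration in $dp$ along $z=x+ip$. Let $\kappa>0$ and $0<x\le\frac12$. The residue theorem for $\kappa^zF(z)/\sin\pi z$ on the strip $x-1\le\operatorname{Re}z\le x$ gives
$$
2u_+=2F(0)=\int_{(x)}\frac{\kappa^zF(z)+\kappa^{z-1}F(z-1)}{\sin\pi z}.\tag{10}
$$
Here and below, contour shifts are justified by the exponential decay of $1/\sin\pi z$.

## 4. A kernel lemma

For $0<\beta\le\frac12$ let $k(p)=|\sin\pi(\beta+ip)|^{-1}$, so that $\int k=c_s$. In the rest of this section $0<\beta<\frac12$.

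We use the classical Fourier pair
$$
N_\gamma(p)=\frac{\sin\pi\gamma}{\cosh\pi p+\cos\pi\gamma},\qquad
\widehat N_\gamma(\xi)=\int e^{-i\xi p}N_\gamma(p)\,dp=\frac{2\sinh\gamma\xi}{\sinh\xi}\qquad(|\gamma|<1).
$$
The Poisson kernels of the strip $0<\operatorname{Re}z<\frac12$ at abscissa $\beta$ are $\Pi_0(p)=N_{2\sigma}(2p)$ and $\Pi_1(p)=N_{2\beta}(2p)$. They are positive and even, with masses $2\sigma$ and $2\beta$, and
$$
\widehat\Pi_0(\xi)=\frac{\sinh\sigma\xi}{\sinh(\xi/2)},\qquad
\widehat\Pi_1(\xi)=\frac{\sinh\beta\xi}{\sinh(\xi/2)}.
$$
Both $U=\|G\|^2$ and $U=\log\|G\|$ are subharmonic and bounded above in this strip. They therefore satisfy
$$
U(\beta+i\,\cdot)\le\Pi_0*U(i\,\cdot)+\Pi_1*U(\tfrac12+i\,\cdot).\tag{11}
$$

**Lemma 5.**

(i) For $\phi$ as in Section 3, put $\Psi=\Pi_0*\phi+\Pi_1*\bigl(\phi(\cdot+\frac i2)+\phi(\cdot-\frac i2)\bigr)$. Then $\int k\Psi\ge0$.

(ii) The function $h=\dfrac{k*\Pi_1}{2\beta c_s\,\omega}$ satisfies $\int h\omega=1$ and $\int h^2\omega\le1+t^2$.

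*Proof.* For $0\le\tau<\sigma$ let
$$
k_\tau=\tfrac12(N_{1/2+\tau}+N_{1/2-\tau})=\frac{\cos\pi\tau\,\cosh\pi p}{\cosh^2\pi p-\sin^2\pi\tau},
\qquad \widehat k_\tau(\xi)=\frac{\cosh\tau\xi}{\cosh(\xi/2)}.
$$
With $T=\cosh\pi p$ we have
$$
k(p)=\frac1{\sqrt{T^2-\sin^2\pi\sigma}}=\frac2\pi\int_0^{\pi/2}\frac{T\,d\vartheta}{T^2-\sin^2\pi\sigma\,\sin^2\vartheta}.
$$
Substituting $\sin\pi\tau=\sin\pi\sigma\sin\vartheta$ shows that $k=\int k_\tau\,d\nu(\tau)$ for a positive measure $\nu$ on $[0,\sigma)$. Since $\int k_\tau=1$, the mass of $\nu$ is $c_s$.

(i) The addition formulas give
$$
\widehat k_\tau\bigl(\widehat\Pi_0+2\cosh(\xi/2)\,\widehat\Pi_1\bigr)
=\frac{2\cosh\tau\xi\,\sinh((1-\sigma)\xi)}{\sinh\xi}
=\tfrac12\bigl(\widehat N_{1-\sigma+\tau}+\widehat N_{1-\sigma-\tau}\bigr).
$$
Consequently the identity
$$
\int k_\tau\Psi=\frac12\int(N_{1-\sigma+\tau}+N_{1-\sigma-\tau})\,\phi\tag{12}
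$$
holds when $\phi$ is replaced by any finite linear combination of exponentials $e^{i\xi\zeta}$ with $\xi$ real.

Our $\phi$ is a pointwise limit of such combinations, uniformly bounded on $|\operatorname{Im}\zeta|\le\frac12$. To see this, approximate $|B|$ in norm by operators with finite spectrum on the bounded spectral subspace containing $u$. So (12) holds for $\phi$ by dominated convergence.

The right side of (12) is nonnegative, because $\phi\ge0$ on $\mathbb R$ and $0<1-\sigma\pm\tau<1$. Integrating against $\nu$ proves (i).

(ii) The identity $\int h\omega=1$ follows from the masses of $k$ and $\Pi_1$. It therefore suffices to prove $|h-1|\le t$.

Fourier transforms give $k_\tau*\Pi_1=\frac12(N_{\beta+\tau}+N_{\beta-\tau})$. Put $b=\pi\beta$ and $x=\pi\tau$, so that $0\le x<\frac\pi2-b$. Then $h$ is the average, with respect to $\nu/c_s$, of the functions
$$
\frac{\sin b}{2\beta}\,\rho_\tau,\qquad
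\rho_\tau=\frac{T(T\cos x+\cos b)}{T^2+2T\cos b\cos x+\cos^2b-\sin^2x}.
$$
Since $T\ge1$ and $\sin x\le\cos b$, the denominator minus the numerator is at least
$$
T\bigl[(1-\cos x)(1-\cos b)+\cos b\cos x\bigr]\ge0 .
$$
Thus $\rho_\tau\le1$.

The denominator is at most $(T+\cos b\cos x)^2$, and the numerator is at least $T\cos x\,(T+\cos b\cos x)$. Hence
$$
\rho_\tau\ge\frac{T\cos x}{T+\cos b\cos x}\ge\frac{\sin b}{1+\cos b}.
$$
It follows that
$$
\frac{1-\cos b}{2\beta}\le h\le\frac{\sin b}{2\beta}.
$$

Euler's product for the cosine gives $\cos(\pi y/2)\le1-y^2$ for $0\le y\le1$. With $y=2\beta$ this yields $h\ge2\beta=1-t$. With $y=t$ it yields $\sin b\le1-t^2$, so $h\le1+t$. ∎

## 5. Proof of Theorem 1

For $0<\beta\le\frac12$ put $\mathcal I=\int k(p)\|G(\beta+ip)\|\,dp$.

### Part (a)

We may assume $\theta>0$. Take $u$ admissible of sign $\varepsilon=1$.

**Step 1: an interpolation bound.** We claim that
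$$
\mathcal I\le c_s(1+t^2)^\beta(\sin\theta)^t\,\alpha_-^\beta .\tag{13}
$$
If $\beta=\frac12$, then $k=\omega$ and this is the Cauchy–Schwarz inequality.

Let $\beta<\frac12$. Each $u(ip)$ is admissible, so $\|G(ip)\|\le\sin\theta$ by (9). Apply (11) to $\log\|G\|$, and then Jensen's inequality for the probability density $\Pi_1/(2\beta)$. This gives
$$
\|G(\beta+i\,\cdot)\|\le(\sin\theta)^t\,\frac{\Pi_1*g^\beta}{2\beta}.
$$
Hence $\mathcal I\le c_s(\sin\theta)^t\int hg^\beta\omega$. By Hölder's inequality,
$$
\int hg^\beta\omega\le\Bigl(\int h\omega\Bigr)^{1-2\beta}\Bigl(\int h^2\omega\Bigr)^{\beta}\Bigl(\int g\omega\Bigr)^\beta .
$$
Lemma 5(ii) now proves (13).

**Step 2: the contour estimate.** In (10), take $x=\beta$ and substitute $F(z-1)=F(z)+H(z)$. Moving the terms containing $F$ to the line $\operatorname{Re}z=\frac12$ gives
$$
2u_+=(1+\kappa^{-1})\int_{(1/2)}\frac{\kappa^zF(z)}{\sin\pi z}+\int_{(\beta)}\frac{\kappa^{z-1}H(z)}{\sin\pi z}.
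$$
Put $M=c_s(1+t^2)^\beta v$. By Cauchy–Schwarz, (5) and (13),
$$
2\|u_+\|\le(\kappa^{1/2}+\kappa^{-1/2})\sqrt{\alpha_+}+\kappa^{-s}M(\sin\theta)^t\alpha_-^\beta\qquad(\kappa>0).
$$

Choose a sequence of admissible vectors with $\|u_-\|\to\sin\theta$. By (8), along a subsequence $\alpha_\pm$ converge. Denoting the limits by the same letters, we obtain $\alpha_++\alpha_-=\cos2\theta$ and
$$
2\cos\theta\le(\kappa^{1/2}+\kappa^{-1/2})\sqrt{\alpha_+}+\kappa^{-s}M(\sin\theta)^t\alpha_-^\beta\qquad(\kappa>0).\tag{14}
$$
Letting $\kappa\to\infty$ rules out $\alpha_+=0$. In particular $\theta<\pi/4$.

**Step 3: the choice of $\kappa$.** Take $\kappa=\cos^2\theta/\alpha_+$ in (14) and multiply by $\cos\theta$:
$$
\cos^2\theta-\alpha_+\le M(\tan\theta)^t\alpha_+^s\alpha_-^\beta .
$$
Let $X_+=\alpha_+\sin^2\theta>0$ and $X_-=\alpha_-\cos^2\theta$. Then $X_++X_-=(\cos^2\theta-\alpha_+)\cos2\theta$. The last inequality and the weighted arithmetic–geometric mean inequality give
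$$
\frac{X_++X_-}{\cos2\theta}\le\frac{MX_+^sX_-^\beta}{\sin\theta\cos\theta}\le\frac{Ms^s\beta^\beta(X_++X_-)}{\sin\theta\cos\theta}.
$$
Therefore
$$
\tan2\theta\le2s^s\beta^\beta(1+t^2)^\beta c_s\,v .
$$

**Step 4: the constant.** It remains to show that $2s^s\beta^\beta=(1+t)^s(1-t)^\beta$ is at most $(1+t^2)^s$. Equivalently, we need
$$
\psi(t)=\log(1+t^2)-\log(1+t)-\frac{1-t}{1+t}\log(1-t)\ge0\qquad(0\le t<1).
$$
We have $\psi(0)=\psi(1-)=0$ and
$$
\psi'(t)=\frac{2t^2}{(1+t)^2}\Bigl[\frac2{1+t^2}-\sum_{n\ge2}\frac{t^{n-2}}n\Bigr].
$$
The bracket decreases from $3/2$ to $-\infty$. So $\psi$ first increases and then decreases, and $\psi\ge0$. This proves (a).

### Part (b)

For $s=\frac12$ the claim follows from (a). Let $0<\beta<\frac12$, and now take $u$ admissible of sign $\varepsilon=-1$. Then $H(z)=-F(z)-F(z-1)$, so (10) with $\kappa=1$ reads
$$
2u_+=-\int_{(x)}\frac{H(z)}{\sin\pi z}\qquad(0<x\le\tfrac12).\tag{15}
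$$
Taking $x=\beta$ and using (5) gives $2\|u_+\|\le v\,\mathcal I$.

By (6) and (7), $\|G(ip)\|^2=1-\phi(p)$ and $g(p)\le1-2\operatorname{Re}\phi(p+\frac i2)$. Thus (11) gives $\|G(\beta+ip)\|^2\le1-\Psi(p)$. By Cauchy–Schwarz and Lemma 5(i),
$$
\mathcal I^2\le c_s\int k\,(1-\Psi)\le c_s^2 .
$$
Hence $2\|u_+\|\le c_sv$, and (9) proves (b).

### Part (c)

Here $\beta=0$, and (5) gives $\|H(ip)\|\le v$ for both signs $\varepsilon$.

**Small $v$.** Let $0<v<1/10$ and $\varepsilon=-1$. We have $\|F(ip)\|\le1$ and $\|F(-1+ip)\|\le1+v\le2$. The three lines theorem gives $\|F(-\frac12+ip)\|^2\le2$. By (6) and (7),
$$
\|H(\tfrac12+ip)\|^2=1-g(p)+\|F(-\tfrac12+ip)\|^2\le3 .
$$
A second application of the three lines theorem gives $\|H(z)\|\le v(2/v)^{2\operatorname{Re}z}$ for $0\le\operatorname{Re}z\le\frac12$. Put $\delta=1/\log(1/v)<\frac12$. Then $\|H(z)\|\le2e^2v$ for $0\le\operatorname{Re}z\le\delta$.

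Formula (15) does not depend on $\beta$ and remains valid. Deform its contour to the two rays $\{ip:|p|\ge\delta\}$ joined by the right half of the circle $|z|=\delta$. On this semicircle $|\sin\pi z|^{-1}\le C/\delta$. Hence
$$
2\|u_+\|\le v\int_{|p|\ge\delta}\frac{dp}{|\sinh\pi p|}+Cv=\frac{2v}\pi\log\coth\frac{\pi\delta}2+Cv .
$$
By (9), $\sin\theta\le\frac v\pi(\log\log\frac1v+C)$. Since $\theta=\sin\theta+O(\sin^3\theta)$, the same bound holds for $\theta$ with a larger $C$.

**Arbitrary $v$.** Take $\varepsilon=1$ and $\kappa=1+v$. Apply the residue theorem to $(1+z)\kappa^zF(z)/\sin\pi z$ on $-1\le\operatorname{Re}z\le\frac12$; the singularity at $-1$ is removable. Substituting $F(z-1)=F(z)+H(z)$ and shifting as in Step 2 gives
$$
2u_+=\int_{(1/2)}\frac{\bigl((1+z)\kappa^z+z\kappa^{z-1}\bigr)F(z)}{\sin\pi z}+\int_{(0)}\frac{z\kappa^{z-1}H(z)}{\sin\pi z}.
$$
Since $\int p/\sinh(\pi p)\,dp=\frac12$, we obtain
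$$
\sqrt2\le2\|u_+\|\le C\sqrt{\kappa\alpha_+}+\frac v{2\kappa}\le C\sqrt{\kappa\alpha_+}+\frac12 .
$$
By (8), $1-2\|u_-\|^2\ge\alpha_+\ge1/(C\kappa)$. By (9), $\cos2\theta\ge1/(C\kappa)$. So $\theta<\pi/4$ and $\tan2\theta\le C(1+v)$. Together with the estimate for small $v$, this proves (c). ∎

## 6. Proof of Theorem 2

By symmetry assume $s\ge\frac12$. We use bounded operators $W$ and $A_+=A_-=A\ge I$.

Since $\|P-Q\|<1$, the space $\operatorname{Ran}(I-Q)$ is a graph $\{(-Yy,y):y\in\mathfrak H_-\}$ with $\|Y\|=\tan\theta$. Its invariance under $B$ is the Riccati equation
$$
AY+YA=W-YW^*Y .
$$
Let $Y_0$ solve $AY_0+Y_0A=W$. The solution map $Z\mapsto\int_0^\infty e^{-rA}Ze^{-rA}\,dr$ has norm at most $\frac12$. Therefore
$$
\|Y_0\|\le\tan\theta+\tfrac12\|W\|\tan^2\theta .\tag{16}
$$
We bound $\|Y_0\|$ from below using the classical test operators for Toeplitz Schur multipliers and for triangular truncation; cf. [Be, KP].

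**(a)** Let $\mathfrak H_\pm=L^2(0,\ell)$, with variable $q$, and let $A$ be multiplication by $e^q$. Let $K$ be the compression to $L^2(0,\ell)$ of the Fourier multiplier on $L^2(\mathbb R)$ whose symbol $\chi$ is given by
$$
\chi(-p)=\frac{\sin\pi(\beta+ip)}{|\sin\pi(\beta+ip)|}.
$$
Then $\|K\|\le1$. Put $W=vA^sKA^\beta$, so that $v_s\le v$. The residue formula (10), applied to $A^zY_0A^{-z}$ with $\kappa=1$, gives
$$
Y_0=\frac v2\int\frac{A^{ip}KA^{-ip}}{\sin\pi(\beta+ip)}\,dp .
$$
Let $e_\ell$ be the constant function $\ell^{-1/2}$. The number $\langle e_\ell,A^{ip}KA^{-ip}e_\ell\rangle$ is a Fejér mean of the continuous function $\chi$ at $-p$. It therefore tends to $\chi(-p)$ as $\ell\to\infty$. By dominated convergence, $v^{-1}\langle e_\ell,Y_0e_\ell\rangle\to c_s/2$.

Given $0<c<c_s$, fix $\ell$ with $2\|Y_0\|/v>c$; this ratio does not depend on $v$. As $v\to0$ we have $\theta=O(v)$ by Theorem 1. So (16) gives $2\sin\theta>cv\ge cv_s$ for small $v$.

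**(b)** Let $n=\lfloor\log_2(1/v)\rfloor$, $\mathfrak H_\pm=\mathbb C^n$ and $A=\operatorname{diag}(2,4,\dots,2^n)$. Put $K_{jl}=1/(\pi(j-l))$ for $j\ne l$, and $K_{jj}=0$. Hilbert's inequality gives $\|K\|\le1$.

For $W=vAK$ we have $v_1\le v$, $\|W\|\le1$, and $(Y_0)_{jl}=v\,2^jK_{jl}/(2^j+2^l)$. Testing on $n^{-1/2}(1,\dots,1)$ gives
$$
\|Y_0\|\ge\frac v\pi\sum_{d=1}^{n-1}\Bigl(1-\frac dn\Bigr)\frac1d\cdot\frac{2^d-1}{2^d+1}\ge\frac v\pi(\log n-3).
$$
Theorem 1(c) gives $\theta^2\le Cv$. Since $\theta\le\pi/4$, inequality (16) implies $\|Y_0\|\le\theta+Cv$. Finally, $\log n=\log\log(1/v)+O(1)$. ∎

## 7. Proof of Theorem 3

**(a)** By symmetry assume $\dim\mathfrak H_+\ge2$. For $x\in\mathfrak H_+$ and $y\in\mathfrak H_-$ with $\|x\|=\|y\|\ne0$, the arithmetic–geometric mean inequality gives
$$
\Gamma(x,y):=\frac{2|\langle x,Wy\rangle|}{a_+[x]+a_-[y]}\le v_{1/2}.
$$
Let $\mathcal O$ be the set of triples for which $C_sv_s(\mu)<\Gamma(x,y)$ for some $s\in(0,1)$, some $\mu\in(-m_-,m_+)$, and some such $x,y$. This set is open, and (2) is strictly stronger than (1) on it. We show that it is dense.

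Start with any triple. After a small change of $W$, we may assume that $W^*$ does not vanish on the lowest eigenspace of $A_+$, and that $W$ does not vanish on the lowest eigenspace of $A_-$. Then $v_{1/2}(\mu)\to\infty$ at both ends of $(-m_-,m_+)$, so it has an interior minimum. Membership in $\mathcal O$ is invariant under shifts, so we may assume that the minimum is at $\mu=0$.

Put $K=A_+^{-1/2}WA_-^{-1/2}$. Consider the pairs of unit vectors $(\xi,\eta)$ with $K\eta=\|K\|\xi$; they form a compact connected set. The right and left derivatives of $v_{1/2}(\mu)$ at $0$ are, respectively, the maximum and minimum over this set of
$$
\tfrac12\|K\|\bigl(\langle\xi,A_+^{-1}\xi\rangle-\langle\eta,A_-^{-1}\eta\rangle\bigr).
$$
By minimality and connectedness, some pair satisfies
$$
\langle\xi,A_+^{-1}\xi\rangle=\langle\eta,A_-^{-1}\eta\rangle .\tag{17}
$$
Fix this pair. From now on use $(A_+,A_-,K)$ as parameters, with $W=A_+^{1/2}KA_-^{1/2}$.

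Add a small positive multiple of $\xi\langle\eta,\cdot\rangle$ to $K$. The largest singular value of $K$ is now simple, with singular vectors $\xi,\eta$. Thus $v_s(0)=\|A_+^{1/2-s}KA_-^{s-1/2}\|$ is differentiable at $s=\frac12$, with derivative
$$
\|K\|\bigl(\langle\xi,\log(A_+^{-1})\xi\rangle-\langle\eta,\log(A_-^{-1})\eta\rangle\bigr).\tag{18}
$$

Choose a Hermitian $Z$ with $\langle\xi,Z\xi\rangle=0$ and $Z\xi\ne0$. Replacing $A_+^{-1}$ by $A_+^{-1}+\delta Z$ preserves (17). With $R_\lambda=(A_+^{-1}+\lambda)^{-1}$,
$$
\frac{d^2}{d\delta^2}\Big|_{\delta=0}\langle\xi,\log(A_+^{-1}+\delta Z)\xi\rangle
=-2\int_0^\infty\|R_\lambda^{1/2}ZR_\lambda\xi\|^2\,d\lambda<0 ,
$$
where strictness follows from $\lambda ZR_\lambda\xi\to Z\xi\neq0$ as $\lambda\to\infty$. So an arbitrarily small such replacement makes (18) nonzero.

The function $s\mapsto C_s$ is smooth and symmetric about $\frac12$, with $C_{1/2}=1$. For the resulting triple, therefore, $C_sv_s(0)<\|K\|$ for some $s$ near $\frac12$. By (17), the vectors $x=A_+^{-1/2}\xi$ and $y=A_-^{-1/2}\eta$ have equal norms, and $\Gamma(x,y)=\|K\|$. The triple thus lies in $\mathcal O$.

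**(b)** Take $\mathfrak H_\pm=\mathbb C^2$, $A_+=\operatorname{diag}(1,R)$, $A_-=I$ and $W=R^{-1/8}A_+^{3/4}$. As $R\to\infty$,
$$
v_{3/4}\le R^{-1/8}\to0,\qquad v_{1/2}\ge\frac{R^{5/8}}{\sqrt{2(R+1)}}\to\infty .\qquad∎
$$
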